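\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\PERM}{\mathrm{PERM}}
\newcommand{\size}{\operatorname{size}}

\title{Values Instead of Coefficients:\\Win--Win Circuit Lower Bounds for the Permanent as a Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that either $\cc{NE}$ contains a language of maximum circuit complexity at infinitely many input lengths, or no polynomial-size arithmetic circuits of bounded individual degree agree with the permanent on $0$--$1$ matrices. The circuits may use complex constants, provided that their gates take exponentially bounded values on these matrices. They may also err by $2^M$ on $M\times M$ matrices.

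Individual degree one recovers the win--win theorem of Chukhin, Gajulapalli, Golovnev, and Mihajlin. The arithmetic alternative of that theorem has since been settled by the announced separation of $\cc{VP}$ from $\cc{VNP}$. Ours is not known to follow from that separation, which concerns formal polynomials. In fact, the separation shows that individual degree two is superpolynomially stronger than individual degree one.

With weaker Boolean alternatives, we obtain size bounds that are optimal up to the constant in the exponent. Either $\cc{NP}$ has no circuits of fixed polynomial size, or polynomials of constant degree $d$ with easily computed coefficients require size $m^{\Omega(d)}$, where $m$ is the number of variables per block. Either $\cc{NEXP}\not\subseteq\cc{P/poly}$, or a multilinear family in $\cc{VNP}$ with $t$ variables requires size $2^{\Omega(t)}$. Both bounds hold even if the circuits need to be correct only on Boolean inputs.
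\end{abstract}

\section{Introduction}

An arithmetic circuit can be asked to compute a polynomial in two senses. It computes the polynomial \emph{formally} if all coefficients agree, and \emph{functionally} if the values agree on Boolean inputs. Valiant's classes $\cc{VP}$ and $\cc{VNP}$ use the first notion. Counting problems need only the second, since to count perfect matchings it suffices to evaluate the permanent on $0$--$1$ matrices.

Kabanets and Impagliazzo~\cite{KI04} showed that derandomizing polynomial identity testing yields a Boolean lower bound or a formal lower bound for the permanent. Chukhin, Gajulapalli, Golovnev, and Mihajlin removed the hypothesis for the constant-free classes $\cc{VP}^0$ and $\cc{VNP}^0$.

\begin{theorem}[\cite{CGGM26}]\label{thm:source}
Either $\cc{NE}\not\subseteq\cc{SIZE}[2^n/(2n)]$, or $\cc{VP}^0\ne\cc{VNP}^0$.
\end{theorem}

In November 2026, two manuscripts announced that $\cc{VP}\ne\cc{VNP}$~\cite{Cla26,Ope26}. As reported in~\cite{She26}, the resulting lower bound for the $M\times M$ permanent is $M^{\Omega((\log M)^{1/3})}$. This decides Theorem~\ref{thm:source} through its second alternative. An improvement must therefore have an arithmetic alternative that goes beyond the separation, in the model or in the size bound.

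Formal and functional computation are connected by the \emph{individual degree} of a circuit, the largest exponent of a variable in its output polynomial. A multilinear polynomial is determined by its Boolean values, so at individual degree one the two notions coincide. At unbounded individual degree, functional computation includes all Boolean circuits.

Already the first step on this scale is a large one. Put
\begin{equation}\label{eq:one}
\operatorname{one}(y_1,\ldots,y_r)=\sum_{a}y_a\prod_{a'\ne a}(1-y_{a'}),
\end{equation}
and take the product of $\operatorname{one}$ over all rows and all columns of an $M\times M$ matrix of variables. The result has $O(M^3)$ gates and individual degree two, and on Boolean inputs it is the indicator of permutation matrices. The multilinear polynomial with the same values has the permanent as its part of lowest degree. By the separation, this function has no polynomial-size circuits of individual degree one.

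\begin{quote}
\textbf{Question 1.} Does Theorem~\ref{thm:source} hold, with the same Boolean alternative, for functional computation at higher individual degree?
\end{quote}

For the size bound, Sheshadri~\cite[Theorem~21.3]{She26} proved that either $\cc{NEXP}\not\subseteq\cc{P/poly}$, or the permanent requires rational circuits of cost $2^{M^{\Omega(1)}}$, where the cost accounts for the constants.

\begin{quote}
\textbf{Question 2.} Can the arithmetic alternative be exponential in the number of variables, even for functional computation?
\end{quote}

We answer both questions affirmatively.

\subsection{Our Results}

Call an arithmetic circuit over $\mathbb C$ \emph{$s$-bounded} if it has at most $s$ gates and, on every Boolean input, every gate has absolute value at most $2^s$. A circuit \emph{approximates} $\PERM_M$ if its value on every $A\in\{0,1\}^{M\times M}$ is within $2^M$ of $\PERM_M(A)$. Let $\mu(n)$ be the maximum circuit complexity of a Boolean function on $n$ inputs. For large $n$ we have $\mu(n)>2^n/(2n)$~\cite{Sha49}.

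\begin{maintheorem}\label{thm:main}
At least one of the following holds.
\begin{enumerate}
\item Some language in $\cc{NE}$ has circuit complexity exactly $\mu(n)$ for infinitely many $n$.
\item For all constants $k$ and $c$, there are infinitely many $M$ such that no $M^c$-bounded circuit of individual degree at most $k$ approximates $\PERM_M$.
\end{enumerate}
\end{maintheorem}

If $\cc{VP}^0=\cc{VNP}^0$, then the permanent has constant-free circuits of polynomial size and formal degree. These are polynomially bounded and have individual degree one. So the case $k=1$ already implies Theorem~\ref{thm:source}. For every $k\ge2$, we know of no proof of either alternative on its own.

\subsubsection{The Route to the Main Theorem: Moments of Thin Sums}

Split $n=db$ bits into $d$ blocks, so that $\{0,1\}^n=[m]^d$ with $m=2^b$. A \emph{table} with \emph{scope} $B\subseteq[d]$ is a function of $u\in[m]^d$ that depends only on $u|_B$. It is stored as a list of $m^{|B|}$ entries.

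\begin{definition}
Let $k\ge1$ and $d\ge32k$. A \emph{$k$-thin sum of length $T$} is a sum of at most $T$ products of tables with the following properties.
\begin{itemize}
\item Each product has at most $96k^2$ tables.
\item In each product, every scope has size at most $d/(32k)$, and the sizes add up to at most $kd$.
\item All entries are integer multiples of $2^{-T}$ of absolute value at most $2^T$.
\end{itemize}
\end{definition}

The scopes in a product may overlap, and different products may use different scopes. We show that the values of a small circuit of individual degree $k$ are described by a short $k$-thin sum. The moments of such sums can be computed faster than by enumeration. Put
\[
\eta_k=2^{-16k-3}.
\]

\begin{maintheorem}\label{thm:moments}
Given $k$-thin sums $F_1,\ldots,F_4$ of length $T$, the number $\sum_{u}F_1(u)F_2(u)F_3(u)F_4(u)$ can be computed exactly and deterministically in time $2^{(1-\eta_k)n}\,(Tn2^{d+k^2})^{O(1)}$.
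\end{maintheorem}

\subsubsection{Further Applications}

Following~\cite{CGGM26}, the \emph{assignment polynomial} of $R\colon[m]^d\to\{0,1\}$ is
\[
P_R(x)=\sum_{u\in[m]^d}R(u)\prod_{i=1}^d x_{i,u_i}.
\]

\paragraph{Optimal bounds in constant degree.}
Every $P_R$ has an $O(dm^d)$-bounded circuit. The next bound matches this up to the constant in the exponent.

\begin{maintheorem}\label{thm:constant}
At least one of the following holds.
\begin{enumerate}
\item $\cc{NP}\not\subseteq\cc{SIZE}[n^c]$ for every constant $c$.
\item For every $k$ there is $\gamma>0$ such that, for every sufficiently large $d$ and infinitely many $m$, some $R\colon[m]^d\to\{0,1\}$ of Boolean circuit size at most $m$ has the following property. Every $s$-bounded circuit that agrees with $P_R$ on Boolean inputs, and has individual degree at most $k$ or total degree at most $kd$, satisfies $s\ge m^{\gamma d}$.
\end{enumerate}
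\end{maintheorem}

\paragraph{Exponential bounds.}
Our last result answers Question~2.

\begin{maintheorem}\label{thm:exp}
Either $\cc{NEXP}\not\subseteq\cc{P/poly}$, or both of the following hold.
\begin{enumerate}
\item For every $k$ there are $\gamma>0$ and a multilinear family in $\cc{VNP}^0$ with the following property. For infinitely many $t$, the family has a member in $t$ variables such that every $s$-bounded circuit of individual degree at most $k$ that agrees with it on Boolean inputs satisfies $s\ge2^{\gamma t}$.
\item There is $\delta>0$ such that, for infinitely many $M$, no $2^{M^\delta}$-bounded circuit of individual degree at most $(\log\log M)/18$ approximates $\PERM_M$.
\end{enumerate}
\end{maintheorem}

\paragraph{What remains open.}
The strongest form of Theorem~\ref{thm:main} would place no restriction on the degree. We do not prove it. It would imply $\cc{NEXP}\not\subseteq\cc{P/poly}$: otherwise the first alternative fails, and arithmetizing Boolean circuits for the bits of the permanent refutes the second. We also do not improve the unconditional size bound for the permanent. Finally, our proofs use positivity and rounding, so they cover neither finite fields nor constants of unbounded magnitude.

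\subsection{Related Work}

\paragraph{Verification by sums of squares.}
Williams~\cite{W18} used sums of products of four functions to check that a guessed linear combination is Boolean, and Chen and Williams~\cite{CW19} treated approximate linear combinations. The zero test of~\cite{CGGM26} computes the sum of the squared coefficients of a set-multilinear circuit. The closest work to ours is that of Sheshadri~\cite{She26}. He computes mixed moments of coefficient arrays and uses moments of order at most four to verify a Boolean circuit gate by gate. He also proves exponential lower bounds, charging for the height or magnitude of the scalars, for arrays that are not known to lie in $\cc{VNP}$.

Our verifier follows the same scheme, and for multilinear circuits Theorems~\ref{thm:constant} and~\ref{thm:exp} are close to his results. The new point is that the scheme extends to the values of circuits that are not multilinear, whose coefficients are not determined by the function they compute.

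\paragraph{Functional lower bounds.}
Forbes, Kumar, and Saptharishi~\cite{FKS16} studied functional computation at bounded individual degree and proved lower bounds for homogeneous circuits of depth three and four. We place no restriction on the depth.

\paragraph{Other tools.}
The splitting step in Section~\ref{sec:thin} is that of Hyafil~\cite{H79} and of Valiant, Skyum, Berkowitz, and Rackoff~\cite{VSBR83}. The coloring argument in Section~\ref{sec:moments} comes from lower bounds for branching programs that read each variable few times~\cite{BRS93,BJS01}. The equality gadget in Section~\ref{sec:perm} is a standard simplification of Valiant's construction~\cite{V79}; see~\cite{DHMTW14}. The passage from a satisfiability algorithm to a hard language in $\cc{NE}$ follows~\cite[Section~7]{CGGM26}. None of our proofs uses the separation of $\cc{VP}$ from $\cc{VNP}$.

\subsection{Proof Overview}

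Assuming small circuits for the permanent, we certify the unsatisfiability of Boolean circuits exponentially faster than by exhaustive search.

\paragraph{Values as sums of products.}
Encode $u\in[m]^d$ by setting one variable in each block to one and all others to zero. At individual degree $k$, only monomials of degree at most $kd$ survive at this point. We grade the circuit by its degree in each block and split it repeatedly into factors of comparable degree. This writes its value as a sum of products of small tables. A block may now occur in several tables of one product.

\paragraph{Blocks that never meet.}
Color the tables of a product red and blue at random. Most blocks occur in few tables. So, for some coloring, a constant fraction of the blocks occur only in red tables, and a constant fraction only in blue ones. Once the other blocks are fixed, the sum of the product factors into two much shorter sums.

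\paragraph{Checking a Boolean circuit.}
We guess a thin sum for every gate and verify the guesses with fourth moments. For correct guesses to exist, each gate function must be obtained from the permanent without raising the individual degree. We achieve this by a reduction that places each variable in a single matrix entry and removes negative entries by interpolation.

\section{Preliminaries}

Logarithms are to base two. We describe algorithms on random-access machines. For nondeterministic algorithms, passing to Turing machines costs a polylogarithmic factor~\cite{GS89}, which our bounds absorb.

\subsection{Arithmetic Circuits}

Arithmetic circuits have addition and multiplication gates of fan-in two, and leaves labeled by variables or complex numbers. Degree restrictions refer only to the output polynomial. The class $\cc{VP}^0$ consists of the families with circuits of polynomial size and formal degree whose only constants are $\pm1$. Summing such a family over all Boolean values of some of its variables gives a family in $\cc{VNP}^0$.

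Throughout, $n=db$ and $m=2^b$. For $u\in[m]^d$, let $e_u$ be the Boolean point at which $x_{i,a}=1$ exactly when $a=u_i$. Thus $P_R(e_u)=R(u)$.

\begin{definition}\label{def:rep}
A function $R\colon[m]^d\to\{0,1\}$ is \emph{$(k,s)$-represented} if some $s$-bounded circuit in the variables $x_{i,a}$ computes a polynomial $f$ such that
\begin{enumerate}
\item every monomial of $f$ that involves at most one variable from each block has degree at most $kd$, and
\item $|f(e_u)-R(u)|\le2^{-n-1}$ for all $u$.
\end{enumerate}
\end{definition}

The first condition holds if $f$ has individual degree at most $k$ or total degree at most $kd$.

\subsection{Boolean Circuits and Satisfiability}

Boolean circuits may use all binary gates, and their size is the number of gates. Converting a circuit to a NAND circuit increases its size by a constant factor. For a truth table $Y$, let $\size(Y)$ be its circuit complexity. We refer to the following statement as condition~(F).
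\begin{quote}
(F) For some $\rho\in(0,1/2)$, unsatisfiability of circuits with $n$ inputs and at most $2^{\rho n}$ gates is decidable in nondeterministic time $O(2^{(1-\rho)n})$.
\end{quote}

\begin{lemma}[\cite{W13}]\label{lem:williams}
Suppose that, for every $c$, unsatisfiability of circuits with $n$ inputs and $n^c$ gates is decidable in nondeterministic time $O(2^{n-\sqrt n})$. Then $\cc{NEXP}\not\subseteq\cc{P/poly}$.
\end{lemma}

\begin{lemma}[\cite{MW18}]\label{lem:mw}
Condition \textup{(F)} implies $\cc{NP}\not\subseteq\cc{SIZE}[n^c]$ for every $c$.
\end{lemma}

\begin{lemma}[{\cite{CR20}, in the form of~\cite[Section~7]{CGGM26}}]\label{lem:tables}
Under condition \textup{(F)}, there are $\delta\in(0,1)$, an infinite set $\Lambda$ of integers, and a deterministic algorithm $W$ that runs in time $2^{O(\ell)}$ on inputs $Y\in\{0,1\}^{2^\ell}$, with the following property. For every $\ell\in\Lambda$, the algorithm accepts some $Y$ of length $2^\ell$, and every accepted $Y$ of this length has $\size(Y)>2^{\delta\ell}$.
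\end{lemma}

\subsection{Merlin--Arthur Protocols}

\begin{lemma}[\cite{V79,T91,LFKN92,ZF87}]\label{lem:ma}
If the permanent of $0$--$1$ matrices has polynomial-size Boolean circuits, then every language in $\cc{PH}$ has a polynomial-time Merlin--Arthur protocol with perfect completeness and soundness error $1/3$.
\end{lemma}

\begin{lemma}[{\cite{Uma03}, in the form of~\cite[Section~2]{CGGM26}}]\label{lem:umans}
There are a constant $g\ge1$ and a deterministic algorithm $G$ with the following property. Let $\ell\le r\le2^{\ell/g}$. Given $r$, a table $Y\in\{0,1\}^{2^\ell}$, and a seed of $g\ell$ bits, $G$ outputs $r$ bits in time $2^{O(\ell)}$. If $\size(Y)>r^g$, then, for every circuit with $r$ inputs and at most $r$ gates, its acceptance probability on the output of $G$ for a uniform seed exceeds that on a uniform string by at most $1/r$.
\end{lemma}

\section{From Arithmetic Circuits to Thin Sums}\label{sec:thin}

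In this section, we show that every represented function is close to a short thin sum.

A \emph{graded circuit} computes functions $[m]^d\to\mathbb C$. Each gate has a nonzero \emph{type} $\tau\in\mathbb Z_{\ge0}^d$, and its \emph{weight} is $|\tau|=\sum_i\tau_i$. There are four kinds of gates.
\begin{itemize}
\item A leaf computes the indicator of $u_i=a$. Its type is the $i$th unit vector.
\item A sum gate adds two gates of its own type.
\item A scalar gate multiplies a gate of its own type by a complex number.
\item A product gate multiplies two gates pointwise. Its type is the sum of their types.
\end{itemize}
A gate of type $\tau$ computes a table whose scope is the support of $\tau$, which has size at most $|\tau|$. If all scalars have absolute value at most $2^s$, where $s\ge1$, then induction along a topological order shows that
\begin{equation}\label{eq:height}
\text{the $j$th gate, if it has weight $D$, has absolute value at most }2^{sjD}.
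\end{equation}

\begin{lemma}\label{lem:split}
Let $\theta\ge1$, and let $\Phi$ be a graded circuit with at most $S$ gates, scalars of absolute value at most $2^s$, and output weight $D>\theta/3$. Then $\Phi$ computes a sum of at most $S^{3D/\theta-1}$ products with at most $3D/\theta$ factors each. Every factor is computed by a graded circuit with at most $S$ gates, scalars of absolute value at most $2^s$, and output weight at most $\theta$. In every product, these weights add up to $D$.
\end{lemma}

\begin{proof}
We use induction on $D$. If $D\le\theta$, one product with one factor suffices. Otherwise $D\ge2$. Delete the gates that have no path to the output, and call a gate \emph{heavy} if its weight exceeds $2D/3$. No leaf is heavy, and no product gate has two heavy children. Let $\mathcal F$ be the set of heavy product gates with no heavy child.

A heavy gate outside $\mathcal F$ is a sum of heavy gates, a scalar multiple of a heavy gate, or the product of a heavy gate and one that is not heavy. Gates that are not heavy have no heavy descendants. Hence the output is $\sum_{\beta\in\mathcal F}f_\beta c_\beta$, where $f_\beta$ is the function computed at $\beta$, and $c_\beta$ is the output obtained by replacing $\beta$ with one and the other gates of $\mathcal F$ with zero.

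Let $\beta\in\mathcal F$ have children $\beta_0$ and $\beta_1$, where $\beta_0$ has at least the weight of $\beta_1$. The weight $D_0$ of $\beta_0$ satisfies $D/3<D_0\le2D/3$. To compute $f_{\beta_1}c_\beta$, replace $\beta$ with $\beta_1$ and the other gates of $\mathcal F$ with zero. Then delete the gates that this forces to zero, and bypass the sum gates that are left with one child. Subtracting the type of $\beta_0$ from the type of every remaining heavy gate gives a graded circuit. It has at most $S$ gates, no new scalars, and output weight $D-D_0$.

Both $D_0$ and $D-D_0$ lie strictly between $\theta/3$ and $D$. Apply the induction hypothesis to both factors of each term $f_{\beta_0}\cdot(f_{\beta_1}c_\beta)$. This gives at most
\[
S\cdot S^{3D_0/\theta-1}\cdot S^{3(D-D_0)/\theta-1}=S^{3D/\theta-1}
\]
products, each with at most $3D/\theta$ factors and total weight $D$.
\end{proof}

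\begin{lemma}\label{lem:thin}
There is an absolute integer constant $c_1$ with the following property. Let $d\ge32k$ and $s\ge n$, and let $R$ be $(k,s)$-represented. Then some $k$-thin sum $F$ of length $T=(s2^{kd})^{c_1k^2}$ satisfies $|F(u)-R(u)|\le2^{-n}$ for all $u$.
\end{lemma}

\begin{proof}
Take a circuit and a polynomial $f$ as in Definition~\ref{def:rep}. For a gate $v$ and $\tau\in\mathbb Z_{\ge0}^d$, let $f_{v,\tau}(u)$ be the coefficient of $\prod_ix_{i,u_i}^{\tau_i}$ in the polynomial computed at $v$. By the first condition of the definition,
\begin{equation}\label{eq:value}
f(e_u)=\sum_{|\tau|\le kd}f_{\mathrm{out},\tau}(u).
\end{equation}
The number of summands is $\Delta=\binom{kd+d}{d}\le4^{kd}$.

At a sum gate and at a product gate with children $v'$ and $v''$, we have, respectively,
\[
f_{v,\tau}=f_{v',\tau}+f_{v'',\tau},\qquad
f_{v,\tau}=\sum_{\tau'+\tau''=\tau}f_{v',\tau'}f_{v'',\tau''}.
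\]
At a leaf $x_{i,a}$, the only nonzero function is the indicator of $u_i=a$. Each $f_{v,0}$ is the value of $v$ at the Boolean point $0$, so it is a constant of absolute value at most $2^s$. Treat these constants as scalars and omit the zero terms. The recurrences then give a graded circuit with at most $S=2s\Delta^2$ gates that computes every nonzero $f_{v,\tau}$ with $0<|\tau|\le kd$.

Put $\theta=d/(32k)$. A summand of~\eqref{eq:value} with $|\tau|\le\theta$ is a single table of admissible scope. To each other nonzero summand we apply Lemma~\ref{lem:split}, noting that $3|\tau|/\theta\le q$ for $q=96k^2$. This writes $f(e_u)$ as a sum of at most $\Delta S^q$ products of at most $q$ complex tables, whose scopes are as required in a $k$-thin sum. By~\eqref{eq:height}, their entries have absolute value at most $H=2^{sSkd}$.

The real part of $f(e_u)$ is also within $2^{-n-1}$ of $R(u)$. Splitting each table into its real and imaginary parts writes it as a sum of at most $T_0=\Delta(2S)^q$ products of real tables with the same scopes. Round every entry toward zero to a multiple of $2^{-T}$. The sum changes by at most $T_0qH^q2^{-T}$. For a large enough absolute constant $c_1$, we have $T\ge T_0$ and $2^T\ge H$, and this change is at most $2^{-n-1}$.
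\end{proof}

\section{Computing Moments of Thin Sums}\label{sec:moments}

In this section, we prove Theorem~\ref{thm:moments}.

\begin{lemma}\label{lem:color}
Let the sets $B_1,\ldots,B_r$ cover $[d]$ and have size at most $d/(32k)$. Suppose that at least $d/2$ indices lie in at most $8k$ of these sets each. Then the sets can be colored red and blue so that at least $\eta_kd$ indices lie only in red sets and at least $\eta_kd$ indices lie only in blue sets.
\end{lemma}

\begin{proof}
Call an index \emph{rare} if it lies in at most $8k$ sets. A rare index shares a set with at most $8k\cdot d/(32k)=d/4$ indices, itself included. So there are at least $(d/2)(d/4)=d^2/8$ ordered pairs $(i,j)$ of rare indices that share no set.

Color the sets independently and uniformly. Let $I$ consist of the indices that lie only in red sets, and $J$ of those that lie only in blue sets. Each pair above belongs to $I\times J$ with probability at least $2^{-16k}$. Hence some coloring has $|I||J|\ge\eta_kd^2$. Since $|I|,|J|\le d$, both sets have size at least $\eta_kd$.
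\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Expand $F_1F_2F_3F_4$ into at most $T^4$ products of tables, and consider one of them. The sizes of its scopes add up to at most $4kd$, so at least $d/2$ indices lie in at most $8k$ scopes. For every index $i$ in no scope, add the constant table $1$ with scope $\{i\}$. There are now $r\le384k^2+d$ tables, and Lemma~\ref{lem:color} applies. We find a coloring as in the lemma by trying all $2^r$ colorings. Let $I$ and $J$ be the resulting sets, which are disjoint, and let $K=[d]\setminus(I\cup J)$.

The product $G$ of the red tables does not depend on $u_J$, and the product $G'$ of the blue tables does not depend on $u_I$. Therefore
\[
\sum_uG(u)G'(u)=\sum_{u_K}\Bigl(\sum_{u_I}G(u_K,u_I)\Bigr)\Bigl(\sum_{u_J}G'(u_K,u_J)\Bigr).
\]
Evaluating the right-hand side takes $O\bigl(r(m^{d-|J|}+m^{d-|I|})\bigr)=O(r2^{(1-\eta_k)n})$ operations on dyadic numbers with $O(rT+n)$ bits. Adding the results over all products proves the theorem.
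\end{proof}

\section{Thin Sums and Faster Satisfiability Algorithms}

We now use these moments to check a Boolean circuit gate by gate.

\begin{lemma}\label{lem:verify}
There are an absolute constant $c_0\ge1$ and a nondeterministic algorithm with the following properties. Given integers $k,d,b,s$ with $d\ge32k$ and $s\ge n=db$, and a NAND circuit $C$ with $n$ inputs, it runs in time
\begin{equation}\label{eq:time}
\size(C)\cdot(s2^{kd})^{c_0k^2}\cdot2^{(1-\eta_k)n}.
\end{equation}
If $C$ is satisfiable, it always rejects. If $C$ is unsatisfiable and the function of every gate is $(k,s)$-represented, it has an accepting computation.
\end{lemma}

\begin{proof}
Let $R_\alpha$ be the function of the gate $\alpha$, and let $T$ be as in Lemma~\ref{lem:thin}. For an input gate, put $F_\alpha=R_\alpha$, which is one table with a scope of size one. For every other gate, guess a $k$-thin sum $F_\alpha$ of length $T$. Each guessed table has at most $2^{n/32}$ entries. For every gate $\alpha$ with children $\beta$ and $\beta'$, check that
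\begin{equation}\label{eq:test}
\sum_u\bigl(F_\alpha(u)+F_\beta(u)F_{\beta'}(u)-1\bigr)^2+\sum_u\bigl(F_\alpha(u)^2-F_\alpha(u)\bigr)^2\le10^{-4}.
\end{equation}
Check also that $\sum_uF_{\mathrm{out}}(u)^2\le10^{-4}$, and accept if all checks pass. The constant $1$ is a thin sum, so each check needs $O(1)$ applications of Theorem~\ref{thm:moments}. This gives the time bound~\eqref{eq:time}.

Suppose that all checks pass, and fix $u$. We show by induction that $|F_\alpha(u)-R_\alpha(u)|\le0.02$ for every gate. For input gates this is clear. For the other gates, the second sum in~\eqref{eq:test} gives $|F_\alpha(u)|\,|F_\alpha(u)-1|\le0.01$. One of the two factors is at least $1/2$, so $F_\alpha(u)$ is within $0.02$ of $0$ or $1$. Since $R_\alpha=1-R_\beta R_{\beta'}$, the first sum and the induction hypothesis give
\[
|F_\alpha(u)-R_\alpha(u)|\le0.01+2\cdot0.02+0.02^2<0.1.
\]
So the nearby Boolean value is $R_\alpha(u)$, which completes the induction. The last check gives $|F_{\mathrm{out}}(u)|\le0.01$, and hence $R_{\mathrm{out}}(u)=0$. Thus $C$ is unsatisfiable.

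Conversely, suppose that $C$ is unsatisfiable and that all gate functions are represented. Guess the sums given by Lemma~\ref{lem:thin}. With $\varepsilon=2^{-n}$, each checked quantity is at most $2^n\bigl((4\varepsilon)^2+(2\varepsilon)^2\bigr)=20\cdot2^{-n}$. This is less than $10^{-4}$ because $n\ge32$.
\end{proof}

\section{A Read-Once Reduction to the Permanent}\label{sec:perm}

A general projection of the permanent may repeat a variable many times and may use entries other than $0$ and $1$. We need a reduction that does neither.

An \emph{exact-cover system} is a list of nonempty sets of Boolean variables, called constraints. A \emph{solution} is an assignment that makes exactly one variable of each constraint true. The \emph{length} of the system is the sum of the sizes of its constraints.

\begin{lemma}\label{lem:cover}
Let $R\colon[m]^d\to\{0,1\}$ have a NAND circuit $C$. There is an exact-cover system of length $E$, with $n\le E=O(nm+\size(C))$, whose variables include $y_{i,a}$ for $i\in[d]$ and $a\in[m]$, such that
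\[
P_R(x)=\sum_{\text{solutions }y}\ \prod_{(i,a):\,y_{i,a}=1}x_{i,a}.
\]
\end{lemma}

\begin{proof}
The constraints $\{y_{i,a}:a\in[m]\}$, one for each $i$, select a point $u\in[m]^d$. Introduce a variable for every input bit and every NAND gate. If $p$ is the $j$th bit of block $i$, add the constraint
\[
\{p\}\cup\{y_{i,a}:\text{the $j$th bit of $a$ is }0\}.
\]
For a gate $p$ with children $p'$ and $p''$, introduce four new variables $h_{00},h_{01},h_{10},h_{11}$ and the constraints
\[
\{h_{00},h_{01},h_{10},h_{11}\},\quad\{p',h_{00},h_{01}\},\quad\{p'',h_{00},h_{10}\},\quad\{p,h_{11}\}.
\]
They force the true variable among the four to be the one indexed by the values of $p'$ and $p''$, and they force $p=1-p'p''$. So every $u$ extends to a unique solution, which records the computation of $C$ on $u$. Finally, add a constraint that contains only the output variable.
\end{proof}

\begin{lemma}\label{lem:embed}
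In the setting of Lemma~\ref{lem:cover}, there are real numbers $\lambda_0,\ldots,\lambda_E$ with $\sum_z|\lambda_z|\le2^{E+1}$, and matrices $A_0(x),\ldots,A_E(x)$ of a common dimension $N$ with $E\le N=O(E^2)$, such that
\[
P_R(x)=\sum_{z=0}^E\lambda_z\PERM_N(A_z(x)).
\]
In each matrix, every variable $x_{i,a}$ occupies exactly one entry, and all other entries are $0$ or $1$.
\end{lemma}

\begin{proof}
The permanent is the total weight of the cycle covers of a directed graph. We build such a graph, in which edges have weight one unless stated otherwise.

For a variable $y$ that lies in $j$ constraints, take a directed cycle on $j+2$ vertices with a loop at each vertex. A cover uses either the whole cycle, meaning $y=1$, or all the loops, meaning $y=0$. Assign $j$ edges of the cycle to the $j$ constraints. If $y=y_{i,a}$, give one of the two remaining edges the weight $x_{i,a}$. For each constraint, take one vertex with one loop for each variable of the constraint.

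Each occurrence of a variable in a constraint now determines a pair of edges, and these $E$ pairs are disjoint. The covers that use both edges or neither edge of every pair correspond bijectively to the solutions. If there are $c$ constraints, each such cover uses exactly $c$ pairs.

To enforce this condition for one pair, subdivide its two edges by new vertices $p$ and $p'$, and add a vertex $o$. Put all nine edges on $\{p,p',o\}$, with the weight matrix
\[
\begin{pmatrix}1&1&1\\1&1&1\\1&1&z\end{pmatrix}.
\]
A cover enters this gadget as often as it leaves it. Fix the edges that it uses outside the gadgets. A gadget then contributes the permanent of the submatrix obtained by deleting the columns where the cover enters and the rows where it leaves. This contribution is $2z+4$, $z+1$, or $z$, according as the cover enters zero times, once, or twice. At $z=-1$ these values are $2$, $0$, and $-1$. Hence the total weight $Q(z,x)$ of all covers satisfies
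\[
Q(-1,x)=(-1)^c2^{E-c}P_R(x).
\]
Since $Q$ has degree at most $E$ in $z$, its finite difference of order $E+1$ vanishes. That is,
\[
Q(-1,x)=\sum_{z=0}^E(-1)^z\binom{E+1}{z+1}Q(z,x).
\]
These two identities define the numbers $\lambda_z$ and give the bound on their absolute values.

For $z\in\{0,\ldots,E\}$, replace the loop of weight $z$ at each vertex $o$ by $z$ new vertices, each with a loop and with edges to and from $o$. The total weight is still $Q(z,x)$. Add isolated vertices with loops to bring the $E+1$ graphs to the same order $N$, and let $A_z(x)$ be their adjacency matrices.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $n$ be sufficiently large, and let $R\colon[m]^d\to\{0,1\}$ have a NAND circuit $C$. There is $M$ with $n\le M=O((nm+\size(C))^2)$ such that the following holds. If an $s$-bounded circuit of individual degree at most $k$ approximates $\PERM_M$, then $R$ is $(k,O(sM))$-represented.
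\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:embed}, put $M=2N$, and let $h$ be the polynomial of the given circuit. Let $J$ be the $N\times N$ all-ones matrix. The block-diagonal matrix $A\oplus J$ has permanent $N!\,\PERM_N(A)$. Define
\[
f(x)=\frac1{N!}\sum_{z=0}^E\lambda_z\,h(A_z(x)\oplus J).
\]
Each variable occupies one entry of each matrix, so $f$ has individual degree at most $k$. On Boolean inputs, all these matrices are Boolean. Hence the circuit for $f$ made of $E+1$ copies of the given circuit is $O(sM)$-bounded, and
\[
|f(e_u)-R(u)|\le\frac{2^{E+1}\cdot2^{2N}}{N!}\le2^{-n-1}.
\]
The last inequality holds for large $n$ because $n\le E\le N$.
\end{proof}

\section{The Win--Win Results}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the second alternative fails. Then there are integers $k,c\ge1$ such that, for all large $M$, some $M^c$-bounded circuit of individual degree at most $k$ approximates $\PERM_M$.

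\paragraph{Condition (F) holds.}
Fix a constant $d\ge32k$ with
\[
1+(3c+4)c_0k^2\le\eta_kd/2.
\]
Let $n=db$ be large, and let $C$ be a NAND circuit with $n$ inputs and at most $m=2^b$ gates. For each gate of $C$, Lemma~\ref{lem:transfer} uses a permanent of dimension at most $m^3$. So every gate function is $(k,m^{3c+4})$-represented. By Lemma~\ref{lem:verify} and the choice of $d$, the unsatisfiability of $C$ is decidable in nondeterministic time $O(2^{(1-\eta_k/2)n})$.

Now take any circuit with $n$ inputs and at most $2^{n/(2d)}$ gates, where $n$ is large. Adding fewer than $d$ unused inputs and converting to NAND gates brings it to the form above. Thus (F) holds with $\rho=\min\{1/(2d),\eta_k/2\}$.

\paragraph{The permanent has small Boolean circuits.}
Evaluate an $s$-bounded circuit on a Boolean input in fixed-point complex arithmetic with $p$ fractional bits, with its rounded constants hardwired. Each rounding introduces an error of at most $2^{1-p}$. If the two inputs of a gate have errors at most $\varepsilon$, where $2^{1-p}\le\varepsilon\le1$, then its output has error at most
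\[
2^{s+1}\varepsilon+\varepsilon^2+2^{1-p}\le2^{s+2}\varepsilon.
\]
So $p=O(s^2)$ bits keep all errors below one.

Given $A\in\{0,1\}^{N\times N}$, evaluate in this way the circuit for dimension $2N$ on $A\oplus J$, and divide by $N!$. The result is within $(4^N+1)/N!$ of $\PERM_N(A)$. For large $N$, rounding its real part gives the permanent. Thus Lemma~\ref{lem:ma} applies.

\paragraph{A hard language in $\cc{NE}$.}
Let $Z_n\in\{0,1\}^{2^n}$ be the lexicographically first truth table of complexity $\mu(n)$. Since $\mu(n)=2^{O(n)}$, the language $\{Z_n:n\ge1\}$ lies in $\cc{PH}$. Let $V(Z,w,\xi)$ be its verifier from Lemma~\ref{lem:ma}, where $w$ is the message and $\xi$ is the random string. Choose an integer $a\ge1$ such that, for all large $n$ and all fixed $Z\in\{0,1\}^{2^n}$ and $w$, the map $\xi\mapsto V(Z,w,\xi)$ has a circuit with $r=2^{an}$ inputs and at most $r$ gates.

Take $\delta$, $\Lambda$, and $W$ from Lemma~\ref{lem:tables}, and $g$ and $G$ from Lemma~\ref{lem:umans}. Fix an integer $a'\ge ag/\delta$. For some $j\in\{0,\ldots,a'-1\}$, the number $\ell(n)=a'n+j$ lies in $\Lambda$ for infinitely many $n$. For large $n$ we have $\ell(n)\le r$ and $r^g\le2^{\delta\ell(n)}$.

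Consider the following machine. On an input $x\in\{0,1\}^n$ with $n$ large, it guesses a table $Y$ of length $2^{\ell(n)}$, a table $Z$ of length $2^n$, and a message $w$. It accepts if
\begin{itemize}
\item $W$ accepts $Y$,
\item $V(Z,w,\xi)=1$ for every output $\xi$ of $G$ on $r$ and $Y$, and
\item the entry of $Z$ at position $x$ is one.
\end{itemize}
It rejects short inputs. The machine runs in time $2^{O(n)}$, so its language lies in $\cc{NE}$.

Let $n$ be large with $\ell(n)\in\Lambda$. Some $Y$ passes the first test, and every such $Y$ has $\size(Y)>r^g$. If $Z=Z_n$, then by perfect completeness some $w$ passes the second test. If $Z\ne Z_n$, then for every $w$ at most a fraction $1/3+1/r<1$ of the seeds make $V$ accept, so the second test fails. Hence the truth table of the language at length $n$ is $Z_n$. This is the first alternative.
\end{proof}

\subsection{Proofs of the Further Applications}

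\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Suppose that the first alternative fails. By Lemma~\ref{lem:mw}, condition (F) fails. Fix $k$, put $\gamma=\eta_k/(4c_0k^2)$, and fix any $d\ge\max\{32k,2/\gamma\}$. Put $s=\lceil m^{\gamma d}\rceil$.

Assume that, for all large $m=2^b$, every function on $[m]^d$ of circuit size at most $m$ is $(k,s)$-represented. For NAND circuits with at most $m\le2^{\eta_kn/4}$ gates, the bound~\eqref{eq:time} is $O(2^{(1-\eta_k/2)n})$. As in the previous proof, this gives (F), a contradiction. So, for infinitely many $m$, some $R$ of circuit size at most $m$ is not $(k,s)$-represented. An $s$-bounded circuit as in the theorem would represent it, because $P_R(e_u)=R(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Assume that $\cc{NEXP}\subseteq\cc{P/poly}$.

For the first claim, fix $k$ and the constant $b=\lceil8c_0k^3/\eta_k\rceil$, and let $d$ grow. With $s=\lceil2^{\eta_kn/(8c_0k^2)}\rceil$, the bound~\eqref{eq:time} is $O(\size(C)\,2^{(1-3\eta_k/4)n})$. By Lemmas~\ref{lem:williams} and~\ref{lem:verify}, there is a constant $c$ such that, for infinitely many $d$, some function $R_d$ with a NAND circuit of size $n^c$ is not $(k,s)$-represented. Put $R_d=0$ for the other $d$.

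The polynomial $P_{R_d}$ is multilinear in $t=dm=\Theta(n)$ variables, so $s\ge2^{\gamma t}$ for a constant $\gamma>0$. This gives the lower bound. By Lemma~\ref{lem:cover}, in the notation of~\eqref{eq:one},
\[
P_{R_d}(x)=\sum_{y}\ \prod_{\text{constraints }\Gamma}\operatorname{one}(y|_\Gamma)\prod_{i,a}(1-y_{i,a}+y_{i,a}x_{i,a}),
\]
where $y$ ranges over all Boolean assignments. The summand is a constant-free formula of polynomial size, so the family lies in $\cc{VNP}^0$.

Suppose now that the second claim fails. Then, for every $\delta>0$ and all large $M$, some $2^{M^\delta}$-bounded circuit of individual degree at most $(\log\log M)/18$ approximates $\PERM_M$. Fix $c$, and consider a NAND circuit with $n_0$ inputs and $n_0^c$ gates. Put $b=\lceil\log n_0\rceil$, and add fewer than $b$ unused inputs so that their number is $n=db$.

The permanents that Lemma~\ref{lem:transfer} uses for the gates have dimension between $n$ and $n^{c'}$, where $c'$ depends only on $c$. Take $\delta=1/(2c')$. For large $n$, every gate function is then $(k,s)$-represented with
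\[
k=\lfloor(\log\log n^{c'})/18\rfloor,\qquad s=\lceil2^{2\sqrt n}\rceil.
\]
Here $d\ge32k$ and $\eta_k=\Omega((\log n)^{-8/9})$, while
\[
c_0k^2(\log s+kd)=O(k^3n/\log n)=o(\eta_kn).
\]
So the bound~\eqref{eq:time} is $O(2^{n-\eta_kn/2})=O(2^{n_0-\sqrt{n_0}})$. Since $c$ was arbitrary, Lemma~\ref{lem:williams} gives $\cc{NEXP}\not\subseteq\cc{P/poly}$, a contradiction.
\end{proof}

\end{document}
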